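# A converse to the Liouville invariance of the Weyl–Titchmarsh function for 2×2 systems with measure coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weikard proved that admissible Liouville transforms preserve the Weyl–Titchmarsh function of $Ju'+qu=wf$, where $q$ and $w$ are matrix measures. We prove a converse for definite $2\times2$ systems: the Weyl–Titchmarsh function and explicit scalar data form a complete invariant for Liouville equivalence. The coefficients may be complex and have dense sets of atoms, both endpoints may be singular, and the self-adjoint boundary conditions are arbitrary. We also prove a realization theorem in which the scalar data are prescribed independently of the Weyl function. These results extend de Branges' inverse theorem to systems whose transfer matrices have poles.

## 1. Introduction

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Let $q=q^*$ and $w\ge0$ be $2\times2$ matrices of local measures on $(a,b)$. Solutions of
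$$Ju'+qu=wf \tag{1}$$
have locally bounded variation and are *balanced*: $u=u^\#:=\frac12(u^-+u^+)$. Write $\Delta_q(x)=q(\{x\})$, and similarly for other measures. Put
$$B_\pm(x,\lambda)=J\pm\tfrac12(\Delta_q(x)-\lambda\Delta_w(x)).$$
Let $\Lambda_x$ be the zero set of $\det B_+(x,\cdot)\det B_-(x,\cdot)$, and let $\Lambda=\bigcup_x\Lambda_x$. The relation $T_{\max}$ consists of the pairs $(u,f)\in L^2(w)^2$ satisfying (1), and $T_{\min}$ of those with $u$ compactly supported.

### Known results

The direct theory is due to Ghatasheh and Weikard [GW] and Redolfi and Weikard [RW]. Suppose that $\Lambda$ is closed, discrete and disjoint from $\mathbb R$. Weikard [W, Theorem 6.2] proved, for systems of any size, that admissible Liouville transforms preserve the Weyl–Titchmarsh function $\mathbb M$. For definite $2\times2$ systems with separated boundary conditions, he reduced $\mathbb M$ to a scalar function, provided that $a$ is quasi-regular and $\Delta_qJ^{-1}\Delta_w=0$ near $a$ [W, Theorem 7.1].

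The converse results known to me concern entire transfer matrices. They include de Branges' theorem for canonical systems [dB, Wi], uniqueness up to Liouville transforms for real locally integrable coefficients [EKT], a version for continuous measures [BLY], and inverse theory for generalized Dirac operators [Z]. An atom of $w$ generally produces poles, and then $\mathbb M$ alone no longer determines the system. Arov and Dym [AD] use auxiliary inner functions to obtain uniqueness in other inverse problems, under regularity hypotheses. Our use of pole data is in that spirit.

### Setting

A *problem* consists of the following data.

- Coefficients $q,w$ with $\Lambda\cap\mathbb R=\emptyset$ that are *definite*: $Ju'+qu=0$ and $wu=0$ imply $u=0$. The set $\Lambda$ is then countable, but it need not be discrete.
- A self-adjoint relation $T\subset T_{\max}$.
- A fundamental matrix $\Theta$ of $Ju'+qu=0$ with $(\Theta^\pm)^*J\Theta^\pm=J$.
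- A base point $x_0$. Either $x_0\in(a,b)$ is not an atom of $q$ or $w$, or $x_0=a$ and
$$\operatorname{tr}(\Theta^*w\Theta)\text{ is finite near }a,\qquad \inf\{|z|:z\in\Lambda_x\}\to\infty\quad(x\downarrow a). \tag{A}$$

Put $\gamma u=\lim_{x\downarrow x_0}(\Theta^-)^{-1}u^-$. Let $U(\cdot,\lambda)$ be the fundamental matrix of $Ju'+qu=\lambda wu$ with $\gamma U=\mathbb 1$.

**Theorem 1.** *For every problem, $U(\cdot,\lambda)$ exists for $\lambda\notin\Lambda$. There is a unique matrix Nevanlinna function $\mathbb M$ such that*
$$\gamma(T-\lambda)^{-1}f=\int\Big(\mathbb M(\lambda)+\tfrac12\operatorname{sgn}(x_0-\cdot)J^{-1}\Big)U(\cdot,\bar\lambda)^*wf \tag{2}$$
*for $\lambda\notin\mathbb R\cup\Lambda$ and compactly supported $f\in L^2(w)$. If $x_0=a$ and the boundary conditions are separated, then, after multiplying $\Theta$ on the right by a rotation,*
$$\mathbb M=\begin{pmatrix}0&1/2\\1/2&m\end{pmatrix}. \tag{3}$$
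*Condition (A) holds at a quasi-regular endpoint if either $\Lambda$ is closed and discrete or $\Delta_qJ^{-1}\Delta_w=0$ near $a$.*

Formula (2) is the resolvent formula of [W, Section 5] evaluated at $x_0$, so $\mathbb M$ is Weikard's function whenever the latter is defined. His Theorem 7.1 assumes both conditions in the last sentence. By Theorem 1, either one suffices.

### The converse theorem

Take two problems and an increasing bijection $\xi:(a,b)\to(\breve a,\breve b)$ matching their base points. Exactly one Liouville transform with coordinate change $\xi$ maps $\Theta$ to $\breve\Theta$, namely
$$\mathscr Lu=(S^{-1}u)\circ\xi^{-1},\qquad S=\Theta\,(\breve\Theta\circ\xi)^{-1}.$$
As required in [W], $S$ and $S^{-1}$ have locally bounded variation and $S^\pm$ are symplectic. We call $\mathscr L$ an *equivalence* if:

- **(E1)** $\breve w=\xi_*(S^*wS)$, and the resulting unitary operator $\mathscr L$ carries $T$ onto $\breve T$.
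- **(E2)** Whenever $(u,f)$ solves (1), the function $\breve u=(\mathscr Lu)^\#$ satisfies $J\breve u'+\breve q\breve u=\breve w\mathscr Lf$ and $\breve w(\breve u-\mathscr Lu)=0$.

The admissible transforms of [W, Theorem 6.2] are equivalences. Section 7 shows that the converse needs non-admissible ones as well.

Let $w_c$ be the non-atomic part of $w$. Our scalar data are
$$p_x(\lambda)=\frac{\det B_+(x,\lambda)}{\det B_+(x,0)},\qquad \kappa=\operatorname{Im}(w_c)_{21},$$
$$\mu=\operatorname{tr}(\Theta^*w\Theta),\qquad \tau=\sqrt{\det\operatorname{Re}w_c}.$$
Real parts are entrywise. The measure $\tau$ is defined through densities with respect to any dominating measure.

**Theorem 2 (main theorem).** *The following are equivalent.*

1. *$\mathscr L$ is an equivalence.*
2. *$\breve{\mathbb M}=\mathbb M$, $\ \breve p_{\xi(x)}=p_x$ for all $x$, $\ \breve\kappa=\xi_*\kappa$, and $\breve\mu=\xi_*\mu$.*

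*If $\operatorname{supp}\tau=(a,b)$, they are also equivalent to:*

3. *$\breve{\mathbb M}=\mathbb M$, $\ \breve p_{\xi(x)}=p_x$ for all $x$, $\ \breve\kappa=\xi_*\kappa$, and $\breve\tau=\xi_*\tau$.*

For real locally integrable coefficients, $p_x=1$ and $\kappa=0$, and the condition on $\mu$ is trace normalization. This case is de Branges' uniqueness theorem. The scalar data in statement 3 are read directly from the coefficients.

If $q=0$ and $w$ is real, then $p_x=1+\frac14\lambda^2\det\Delta_w(x)$. Taking $\xi=\mathrm{id}$ gives the following.

**Corollary 3.** *Consider problems with $q=0$, $\Theta=\mathbb 1$, a fixed base point, and real $w$ such that $\sqrt{\det w_c}$ has full support. Then $\mathbb M$ and the scalar measure $\sqrt{\det w}$ determine $w$ and $T$.*

Finally, the pole data can be prescribed independently of $m$.

**Theorem 4.** *Let $m:\mathbb C_+\to\mathbb C_+$ be holomorphic and not the Weyl function of a regular canonical system with self-adjoint boundary conditions. (This holds, for example, if its spectral measure has non-discrete support.) Let $0<s_1<s_2<\cdots$ be finite or tend to infinity, and let $z_k\in\mathbb C_+$ satisfy $\inf|z_k|>0$.*

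*There is exactly one problem on $(0,\infty)$ with $x_0=0$, $\Theta(0+)=\mathbb 1$, Weyl–Titchmarsh function (3), and real coefficients of the form*
$$q=\sum_kQ_k\delta_{s_k},\qquad w=w_0\,dx+\sum_kG_k\delta_{s_k},$$
*such that $\operatorname{tr}(\Theta^*w_0\Theta)=1$ a.e. and $\Lambda_{s_k}=\{z_k,\bar z_k\}$. Different sequences $(s_k,z_k)$ give inequivalent problems.*

Unlike Theorem 2, this existence statement is limited to real coefficients and locally finite sets of atoms.

## 2. Divisors of a Nevanlinna function

This section combines Potapov's splitting of poles [P] with de Branges' theorem. The point is that the factors split off depend only on the Nevanlinna function and the poles.

Put $j=iJ$ and $[\eta]=\eta^*j\eta$, so that $[(1,m)^\top]=2\operatorname{Im}m$. Let $\mathcal U$ be the semigroup of $2\times2$ meromorphic functions on $\mathbb C$, without real poles, such that
$$W(0)=\mathbb 1,\qquad W(\bar\lambda)^*jW(\lambda)=j,\qquad W^*jW\ge j\ \text{ on }\mathbb C_+.$$
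Expansion at zero gives $H_W:=J^{-1}W'(0)\ge0$. The quantities
$$t(W)=\operatorname{tr}H_W,\qquad k(W)=\tfrac12\operatorname{tr}(jH_W)$$
are additive under products.

Let $\mathcal N$ be the set of scalar Nevanlinna functions, including the constants in $\mathbb R\cup\{\infty\}$, which we call *degenerate*. Define $W\star n$ by requiring $W(1,n)^\top$ to be parallel to $(1,W\star n)^\top$. Write $W\mid m$ if $m=W\star n$ for some $n\in\mathcal N$.

### Classical input

For measurable Hermitian $h\ge0$ with $\operatorname{tr}h=1$, let $\partial_sD_s=\lambda D_sJh(s)$ and $D_0=\mathbb 1$. Then $t(D_s)=s$, and $D_s^{-1}D_{s'}\in\mathcal U$ for $s\le s'$. We use three theorems.

- **Potapov [P].** Every entire $V\in\mathcal U$ equals $D_{t(V)}$ for some $h$.
- **De Branges [dB, Wi].** For each real $h$ on $(0,\infty)$, exactly one $m\in\mathcal N$ is divisible by all $D_s$. The map $h\mapsto m$ is a bijection onto $\mathcal N$. We write $D_s=D_s^m$.
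- **Krein–de Branges [dB, §39].** For real $h$, $\ \limsup_{y\to\infty}y^{-1}\log\|D_s(iy)\|=\int_0^s\sqrt{\det h}$.

Since $h=\operatorname{Re}h+(\operatorname{Im}h_{21})j$, replacing $h$ by $\operatorname{Re}h$ multiplies $D_s$ by $e^{i\lambda k(D_s)}$. If $m=V\star n$ with $V$ entire, continue $\operatorname{Re}h$ by the Hamiltonian of $n$. De Branges' theorem then gives
$$V\mid m,\quad V\text{ entire}\quad\Longrightarrow\quad V=e^{-i\lambda k(V)}D^m_{t(V)}. \tag{4}$$

### Poles and type

Take matrix entries in any $j$-orthogonal basis $e_+,e_-$ with $[e_\pm]=\pm1$. Rearranging $[W\eta]\ge[\eta]$ shows that $W^*jW\ge j$ is equivalent to contractivity of the Potapov–Ginzburg transform
$$\Sigma=\frac1{W_{11}}\begin{pmatrix}1&-W_{12}\\W_{21}&\det W\end{pmatrix}.$$
For $W\in\mathcal U$, the function $\Sigma$ is therefore holomorphic on $\mathbb C_+$, and $\|W\|\asymp|W_{11}|$ there. Since $\Sigma(0)=\mathbb 1$, the maximum principle gives $|\Sigma_{12}|,|\Sigma_{21}|<1$ on $\mathbb C_+$.

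The identity $W^\top JW=(\det W)J$ gives
$$W^c(\lambda):=\overline{W(\bar\lambda)}=W(\lambda)/\det W(\lambda). \tag{5}$$
Passing to $W^c$ exchanges the diagonal entries of $\Sigma$, which preserves its norm. Hence $W^c\in\mathcal U$, and $W\mid m$ implies $W^c\mid m$. It also follows that $W^*jW\le j$ on $\mathbb C_-$. Thus $W^\flat(\lambda)=W(-\lambda)^{-1}$ is an involution of $\mathcal U$ that reverses products and preserves $t$.

For $W,V\in\mathcal U$,
$$(WV)_{11}=W_{11}V_{11}\Big(1+\frac{W_{12}}{W_{11}}\frac{V_{21}}{V_{11}}\Big). \tag{6}$$
The last factor is holomorphic with positive real part on $\mathbb C_+$. So *pole orders add under products* in $\mathbb C_+$, and by conjugation in $\mathbb C_-$. Here the order of a pole is the largest order among the entries.

For a nonzero holomorphic function $g$ of bounded type in $\mathbb C_+$, the mean type is $\operatorname{mt}g=\limsup_{y\to\infty}y^{-1}\log|g(iy)|$. It is additive and vanishes if $\operatorname{Re}g>0$. If $|g|\le1$, then $|g(\lambda)|\le e^{(\operatorname{mt}g)\operatorname{Im}\lambda}$ [dB, §§9–10]. Put
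$$\rho_W=\Sigma_{11}\Sigma_{22}=\frac{\det W}{W_{11}^2},\qquad \sigma(W)=-\tfrac12\operatorname{mt}\rho_W\ge0.$$
The number $\sigma(W)$ is independent of the basis, additive by (6), and zero for rational $W$. Scalar factors do not affect $\rho_W$, so $\sigma(D_s)=\int_0^s\sqrt{\det\operatorname{Re}h}$.

In the basis $e_\pm=X(1,\pm i)^\top/\sqrt2$, with $X\in SL_2(\mathbb R)$, we have $\rho_W'(0)=i\operatorname{tr}(X^\top H_WX)$. Expand $|\rho_W(iy)|\le e^{-2\sigma(W)y}$ at $y=0$ and take the infimum over $X$. This gives
$$\sigma(W)\le\sqrt{\det\operatorname{Re}H_W}\le\tfrac12t(W). \tag{7}$$

### Splitting off the poles

Let $m\in\mathcal N$ be nondegenerate, extended by $m(\bar z)=\overline{m(z)}$. For $z\notin\mathbb R$, let $P$ be the projection onto $(1,m(z))^\top$ along $(1,m(\bar z))^\top$. Define
$$b_z(\lambda)=\frac{1-\lambda/z}{1-\lambda/\bar z},\qquad E=E_{z,m}=\mathbb 1+(b_z^{-1}-1)P.$$
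Then
$$E=\mathbb 1+\frac{\lambda E'(0)}{1-\lambda/z},\qquad E^{-1}=\mathbb 1-\frac{\lambda E'(0)}{1-\lambda/\bar z}. \tag{8}$$

**Lemma 5.** *For nondegenerate $m$, we have $E_{z,m}\in\mathcal U$ and $E_{z,m}\mid m$. If $m\in\mathcal N$ and $W\mid m$ has a pole at $z$, then $m$ is nondegenerate and $E_{z,m}^{-1}W\in\mathcal U$.*

*Proof.* Since $E_{\bar z,m}=E_{z,m}^c$, we may assume $z\in\mathbb C_+$. In a basis $e_\pm$, represent $m$ by the line through $e_++se_-$, where $s$ is holomorphic and $|s|\le1$. If $m=W\star n$ and $s_1$ represents $n$, then
$$s=\Sigma_{21}+\frac{\Sigma_{11}\Sigma_{22}s_1}{1-\Sigma_{12}s_1}.$$
At a pole $z$ of $W$ we have $\Sigma_{11}(z)=0$, so $s(z)=\Sigma_{21}(z)$. Thus $|s(z)|<1$, and $m$ is nondegenerate.

For nondegenerate $m$, choose $e_+$ parallel to $(1,m(z))^\top$ and $e_-$ parallel to $(1,m(\bar z))^\top$. Then $s(z)=0$ and $E=\operatorname{diag}(b_z^{-1},1)\in\mathcal U$. The function $E^{-1}\star m$ is represented by $s/b_z$, so $E\mid m$ by Schwarz's lemma.

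If $W\mid m$ has a pole at $z$, then in this basis the first column of $\Sigma$ vanishes at $z$. The transform of $E^{-1}W$ is $\Sigma\operatorname{diag}(b_z^{-1},1)$. It is holomorphic, and it is contractive by the maximum principle. ∎

**Proposition 6.** *Let $W\mid m$, and list the poles of $W$ with multiplicity as $z_1,z_2,\dots$. There is $N\in\mathcal U$, depending only on $m$ and this list, such that $n=N^{-1}\star m\in\mathcal N$ and*
$$W=e^{-i\lambda(k(W)-k(N))}\,N\,D^n_{t(W)-t(N)}. \tag{9}$$
*In particular, suppose that $\breve W\mid m$ has the same poles and the same $k$ as $W$, and that $t(W)\le t(\breve W)$. Then $W^{-1}\breve W$ is an entire element of $\mathcal U$. It equals $\mathbb 1$ if $t(W)=t(\breve W)$.*

*Proof.* Set $m_0=m$, $E_l=E_{z_l,m_{l-1}}$ and $m_l=E_l^{-1}\star m_{l-1}$. By Lemma 5 and additivity of pole orders, $W=E_1\cdots E_lW_l$, where $W_l\mid m_l$ has poles $z_{l+1},z_{l+2},\dots$. In particular, $\sum t(E_l)\le t(W)$.

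If $|\lambda|\le r$ and $|z_l|>2r$, then (8) gives $\|E_l^{\pm1}-\mathbb 1\|\le2r\,t(E_l)$. Since the poles have no finite accumulation point, the product $N=E_1E_2\cdots$ converges to an element of $\mathcal U$. By the same estimate, $W_l$ converges uniformly on each disc to an entire $V\in\mathcal U$. We have $W=NV$ and $V\mid n$. Now apply (4). ∎

**Lemma 7.** *Every $W\in\mathcal U$ factors in $\mathcal U$ as $V_1N_1$, with $V_1$ entire and $\sigma(N_1)=0$. If $W$ has finitely many poles, $N_1$ can be taken rational. Moreover, if $V$ is entire, $V\mid n$, $W\mid n$ and $\sigma(V)<\sigma(W)$, then $t(V)<t(W)$.*

*Proof.* The function $W^\flat$ divides $W^\flat\star i$, so the preceding proof gives $W^\flat=NV_0$ with $V_0$ entire. Put $V_1=V_0^\flat$ and $N_1=N^\flat$. Then $N_1$ is the product of a factor with arbitrarily small $t$ and a rational factor. Hence $\sigma(N_1)=0$ by (7).

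For the last assertion, (4) shows that $V$ and $V_1$ are scalar multiples of $D^n_{t(V)}$ and $D^n_{t(V_1)}$. Since $\sigma(D_s^n)$ is nondecreasing in $s$ and $\sigma(V)<\sigma(V_1)$, we get $t(V)<t(V_1)\le t(W)$. ∎

## 3. Transfer matrices

If $(u,f)$ and $(v,g)$ solve (1), the product rule for balanced functions gives Lagrange's identity
$$d(v^*Ju)=v^*wf-g^*wu.$$
As in [W, Section 4], we divide by $\Theta$, but we do not require the quotient to be balanced. Put
$$H=\Theta^*w\Theta,\qquad y=(\Theta^-)^{-1}u^-,\qquad \varphi=\Theta^{-1}f.$$
Off a countable set, $\Theta$ is symplectic, hence a unimodular multiple of a matrix in $SL_2(\mathbb R)$. Therefore
$$\mu=\operatorname{tr}H,\qquad\kappa=\tfrac12\operatorname{tr}(jH_c),\qquad\tau=\sqrt{\det\operatorname{Re}H_c}. \tag{10}$$

The jump condition for $\Theta$ is $J\Theta^\pm=B_\mp(\cdot,0)\Theta$. It shows that $\Theta^{-1}$ has locally bounded variation. Since $B_\pm(\cdot,0)^*=-B_\mp(\cdot,0)$, it also gives
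$$\Theta^\pm J^{-1}\Theta^*=B_\pm(\cdot,0)^{-1}. \tag{11}$$
Set $C=\frac12\Theta^{-1}\Theta^+J^{-1}$ and $K=C\Delta_H$. For every balanced $u$, the product rule gives $J\,dy=\Theta^*(Ju'+qu)$. Thus (1) is equivalent to the first equation below, and it implies the second:
$$J\,dy=H\varphi,\qquad \Theta^{-1}u=y+K\varphi. \tag{12}$$
By (11), $K=\frac12\Theta^{-1}B_+(\cdot,0)^{-1}\Delta_w\Theta$. Hence $\det(\mathbb 1-\lambda K(x))=p_x(\lambda)$.

Put $R=\Delta_H^{1/2}$ and $A=RCR$. For $\lambda\notin\Lambda$, (12) turns the equation with $f=\lambda u$ into the Volterra equation
$$J\,dy=\lambda H^\lambda y,\qquad H^\lambda=H_c+\sum_xR(\mathbb 1-\lambda A)^{-1}R\,\delta_x. \tag{13}$$

From now on, $I$ denotes an interval, possibly a single point, that is relatively compact in $(a,b)$. If $x_0=a$, it may also extend to $a$.

*For each $\varepsilon>0$, only finitely many $x\in I$ satisfy $\|A(x)\|>\varepsilon$.* On compact intervals this follows from the boundedness of $C$. To treat the endpoint, note that $\Theta=\Theta^\#$ and $\Theta^\pm J^{-1}(\Theta^\pm)^*=J^{-1}$ imply $C-C^*=J^{-1}$. Thus
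$$A-A^*=RJ^{-1}R,\qquad\det(\mathbb 1-\lambda A(x))=p_x(\lambda). \tag{14}$$
Unitary triangularization bounds $\|A(x)\|$ by its spectral radius plus $\mu(\{x\})$. Both terms tend to zero at $a$ by (A).

Consequently $H^\lambda$ is finite on $I$, and the Picard series for (13) converges. Let $Y_I(\lambda)$ map the value of $y$ just before $I$ to its value just after $I$, and put $W_I=Y_I^{-1}$. This also constructs $U$. At a single point,
$$Y_{\{x\}}=\mathbb 1+\lambda J^{-1}\Delta_H(\mathbb 1-\lambda K)^{-1},\qquad W_{\{x\}}=(\Theta^-)^{-1}(2B_-^{-1}J-\mathbb 1)\Theta^+. \tag{15}$$

**Lemma 8.** *We have $W_I\in\mathcal U$ and $H_{W_I}=H(I)$. The poles of $W_I$, with multiplicity, are the conjugates of the zeros of the polynomials $p_x$, $x\in I$. Moreover,*
$$t(W_I)=\mu(I),\qquad k(W_I)=\kappa(I)-\sum_{x\in I}\operatorname{Im}p_x'(0),\qquad\sigma(W_I)=\tau(I).$$

*Proof.* Lagrange's identity gives $Y_I(\bar\lambda)^*jY_I(\lambda)=j$, and $Y_I^*jY_I\le j$ on $\mathbb C_+\setminus\Lambda$. Given $r$, split $I$ at the finitely many points where $\|A\|>1/(2r)$. On the remaining subintervals, the Picard series and its inverse are holomorphic for $|\lambda|<r$. With (15), this shows $W_I\in\mathcal U$. The linear term of the series gives $H_{W_I}=H(I)$.

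The matrix $B_-(x,z)$ is never zero, because $iB_-$ has Hermitian part $j-\frac12(\operatorname{Im}z)\Delta_w$ and $j$ is indefinite. So the pole orders of $W_{\{x\}}$ are the zero orders of $\det B_-(x,\lambda)=\overline{\det B_+(x,\bar\lambda)}$. Additivity of pole orders gives the poles of $W_I$. The formulas for $t$ and $k$ follow from (10) and the trace of the first identity in (14).

By (7), the additive interval function $\sigma(W_I)$ is given by a measure $\nu\le\mu/2$. It has no atoms, since $W_{\{x\}}$ is rational. Differentiating $\nu(I)\le\sqrt{\det\operatorname{Re}H(I)}$ with respect to $\mu$ therefore gives $\nu\le\tau$.

For the reverse inequality, enumerate the atoms in $I$ and keep only the first $l$ of them in (13). The resulting $W^{(l)}$ is a finite product of rational elements of $\mathcal U$ and transfer matrices of $J\,dy=\lambda H_cy$. Reparametrizing by $\operatorname{tr}H_c$ and using the Krein–de Branges formula gives $\sigma(W^{(l)})=\tau(I)$. Hence
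$$|\rho_{W^{(l)}}(\lambda)|\le e^{-2\tau(I)\operatorname{Im}\lambda}.$$
For $\lambda\notin\Lambda$, the truncated measures converge to $H^\lambda$ in total variation, so $W^{(l)}(\lambda)\to W_I(\lambda)$. The bound passes to the limit and gives $\sigma(W_I)\ge\tau(I)$. ∎

## 4. The Weyl–Titchmarsh function

*Proof of Theorem 1.* By definiteness, each element of $T_{\max}$ has a unique representative $u$ solving (1), and $H(I_0)>0$ for some compact interval $I_0$. By (12) and Cauchy–Schwarz, $\gamma u$ exists and $\Theta^{-1}u=\gamma u+O(\|f\|)$ on $I_0$. Hence $\gamma$ is bounded in the graph norm.

Let $g=-\chi_{I_0}\Theta H(I_0)^{-1}$. Let $v_-$ be the matrix solution of $Jv'+qv=wg$ that vanishes to the left of $I_0$. By (12), $v_+=v_-+\Theta J^{-1}$ vanishes to the right of $I_0$. Let $v$ equal $v_-$ on $(a,x_0)$ and $v_+$ on $(x_0,b)$. Its columns lie in $L^2(w)$. For $\lambda\notin\mathbb R$, define
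$$r_\lambda=(T-\lambda)^{-1}(g-\lambda v),\qquad\Psi_\lambda=v-r_\lambda,\qquad M_\pm(\lambda)=\gamma v_\pm-\gamma r_\lambda.$$
Then $M_\pm=\mathbb M\pm\frac12J^{-1}$ for a function $\mathbb M$ holomorphic on $\mathbb C\setminus\mathbb R$. On each side of $x_0$, $\Psi_\lambda$ solves $Ju'+qu=\lambda wu$, and its $y$-value at $x_0$ is $M_\pm$.

Near $b$ we have $\Psi_\lambda=-r_\lambda$. The same holds near $a$ if $x_0>a$, while $M_-=-\gamma r_\lambda$ if $x_0=a$. Since $T$ is symmetric, the endpoint terms in Lagrange's identity cancel, and
$$\mathbb M(\lambda)-\mathbb M(\zeta)^*=M_-(\zeta)^*JM_-(\lambda)-M_+(\zeta)^*JM_+(\lambda)=(\lambda-\bar\zeta)\int\Psi_\zeta^*w\Psi_\lambda. \tag{16}$$
Thus $\mathbb M$ is a Nevanlinna function.

The same computation for $\Psi_{\bar\lambda}$ and $u=(T-\lambda)^{-1}f$ gives $\gamma u=\int\Psi_{\bar\lambda}^*wf$, which is (2). By definiteness, the vectors $\int U(\cdot,\bar\lambda)^*wf$ span $\mathbb C^2$, so (2) determines $\mathbb M$.

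If $x_0=a$ and the boundary conditions are separated, then $[\gamma u]=0$ for all $u\in\operatorname{dom}T$. So $\gamma(\operatorname{dom}T)$ lies in a line spanned by a real vector. After a rotation, $(\gamma u)_1=0$. The first row of $M_-$ then vanishes, and $\mathbb M(\bar\lambda)^*=\mathbb M(\lambda)$ gives (3).

Finally, quasi-regularity means that, for each $\lambda$, we have $\lambda\notin\Lambda_x$ near $a$ and all solutions are square integrable there. This gives the first half of (A). If $\Lambda$ is closed and discrete, it gives the second half too, because each disc contains finitely many points of $\Lambda$. If instead $\Delta_qJ^{-1}\Delta_w=0$ near $a$, then $B_\pm(\cdot,0)^{-1}\Delta_w=J^{-1}\Delta_w$. By (11), $K=\frac12J^{-1}\Delta_H$, which tends to zero at $a$. Again (A) follows. ∎

**Lemma 9.** *There is $m\in\mathcal N$, depending only on $\mathbb M$, such that $W_{(x_0,x)}\mid m$ for all $x>x_0$. If $\mathbb M$ has the form (3), it is the function $m$ appearing there.*

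*Proof.* Let $\lambda\in\mathbb C_+$ and $\eta\in\mathbb C^2$. By (16), $[M_+\eta]\ge[M_-\eta]$. For $\lambda\notin\Lambda$, Lagrange's identity on $(a,x_0)\cup[x,b)$ similarly gives
$$[Y_{(x_0,x)}M_+\eta]\ge[M_-\eta]. \tag{17}$$

Let $e=(1,i)^\top$, and suppose that $\eta\neq0$ and $M_-\eta\in\mathbb Ce$. Then $[M_+\eta]\ge0$. Also $M_+\eta\ne0$, since otherwise $M_-\eta=-J^{-1}\eta\neq0$ and $[M_-\eta]>0=[M_+\eta]$. As $j$ is indefinite, these two conclusions cannot hold for every $\eta\ne0$.

Hence $\{\eta:M_-(\lambda)\eta\in\mathbb Ce\}$ is a line depending holomorphically on $\lambda$. Its image under $M_+(\lambda)$ is the line through $(1,m(\lambda))^\top$ for some $m\in\mathcal N$. By (17) and continuity, $Y_{(x_0,x)}\star m\in\mathcal N$. In case (3), the range of $M_+$ is spanned by $(1,m)^\top$. ∎

## 5. Proof of Theorem 2

A pure change of variable transports the equation and all our data [W, Section 3]. So we may assume $\xi=\mathrm{id}$. The transform $\mathscr L$ then leaves $y$ and $\varphi$ in (12) unchanged.

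**1 implies 2 and 3.** By (E2), $(\mathscr LU)^\#=\breve U$ for $\lambda\notin\Lambda\cup\breve\Lambda$. Hence $W_I=\breve W_I$ for all $I$. Lemma 8 and (10) show that all the scalar data agree. By (E1) and (2), $\mathbb M=\breve{\mathbb M}$.

For the converse implications, an argument on $(x_0,b)$ also applies on $(a,x_0)$. Indeed, with $Z=\operatorname{diag}(1,-1)$, the reflection $u(x)\mapsto Zu(-x)$ conjugates $q,w,\Theta,\mathbb M$ by $Z$. It reflects $\mu$, $\tau$ and $\kappa$, changes the sign of $\kappa$, and conjugates the zeros of $p_x$. So it preserves statements 2 and 3.

**2 implies 1.** By Lemmas 8 and 9, $W_{(x_0,x)}$ and $\breve W_{(x_0,x)}$ divide the same $m$. They have the same poles, the same $k$ and the same $t$. By Proposition 6 they are equal. Taking quotients and one-sided limits, and using reflection, we obtain $W_I=\breve W_I$ for all $I$.

It follows that $H=\breve H$, that is, $\breve w=S^*wS$. Comparing the coefficients of $\lambda^2$ in $Y_{\{x\}}$ gives
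$$\Delta_HK=\Delta_H\breve K.$$
Let $(u,f)$ solve (1), and put $\breve u=(\mathscr Lu)^\#$. The first equation in (12) shows that $J\breve u'+\breve q\breve u=\breve w\mathscr Lf$. The second gives
$$\breve\Theta^*\breve w(\breve u-\mathscr Lu)=H(\breve K-K)\varphi=0.$$
This proves (E2).

Now fix $\lambda\notin\mathbb R\cup\Lambda\cup\breve\Lambda$ and a compactly supported $f$. The functions $(\mathscr L(T-\lambda)^{-1}f)^\#$ and $(\breve T-\lambda)^{-1}\mathscr Lf$ solve the same inhomogeneous equation. By (2) they have the same value of $\gamma$, so they coincide. By density, $\mathscr L$ intertwines the resolvents. This proves (E1).

**3 implies 2 when $\operatorname{supp}\tau=(a,b)$.** Fix $x>x_0$ that is not an atom of $\mu+\breve\mu$. Put $W=W_{(x_0,x)}$ and $\breve W=\breve W_{(x_0,x)}$. By symmetry, assume $t(W)\le t(\breve W)$. Proposition 6 gives $\breve W=WV$ with $V\in\mathcal U$ entire. By Lemma 8, $\sigma(V)=0$.

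For $x'>x$, both $V$ and $W_{[x,x')}$ divide $W^{-1}\star m$. Also $\sigma(W_{[x,x')})=\tau([x,x'))>0$. Lemma 7 gives
$$t(V)<\mu([x,x')).$$
Letting $x'\downarrow x$ yields $t(V)=0$. Thus $\mu((x_0,x))=\breve\mu((x_0,x))$ for all but countably many $x$. With reflection, this gives $\mu=\breve\mu$. ∎

## 6. Proof of Theorem 4

The hypothesis on $m$ says that $m\ne V\star r$ for every entire $V\in\mathcal U$ and every degenerate $r$.

It follows that $W^{-1}\star m$ is nondegenerate whenever $W\mid m$ has finitely many poles. Otherwise, Lemma 7 gives $m=V_1\star(N_1\star r)$ with $N_1$ rational. The function $N_1\star r$ is rational and real on $\mathbb R$, or identically infinite. Its finite continued fraction writes it as $P\star r'$, with $P\in\mathcal U$ a polynomial and $r'$ degenerate. This contradicts the hypothesis.

**Uniqueness.** By Lemma 9, every $W_{(0,x)}$ divides $m$. Put $s_0=0$, and suppose that the coefficients are known on $(0,s_{k-1}]$. Let $n=W_{(0,s_{k-1}]}^{-1}\star m$. Up to the next atom, $\Theta$ is constant and (4) forces
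$$W_{(s_{k-1},x)}=D^n_{x-s_{k-1}}. \tag{18}$$
This determines $w_0$ there.

Write $z=z_k$, and put
$$n_1=W_{(0,s_k)}^{-1}\star m,\qquad n_2=E_{z,n_1}^{-1}\star n_1,\qquad N=E_{z,n_1}E_{\bar z,n_2}.$$
The real polynomial $p_{s_k}$ has the two zeros $z,\bar z$, so $G_k$ is invertible. By Lemma 5, $N^{-1}W_{\{s_k\}}$ is entire. By (15) it is bounded at infinity, so it equals $\mathbb 1$. Evaluating at infinity gives
$$\Theta^+(s_k)=-\Theta^-(s_k)N(\infty). \tag{19}$$
Now $Q_k\Theta=-J(\Theta^+-\Theta^-)$ and $\Theta^*G_k\Theta=H_N$ determine $Q_k$ and $G_k$. By induction the coefficients are unique. Formula (2) then determines the resolvent of $T$.

**Construction of the coefficients.** Use (18) and (19) as definitions. The functions $n_1,n_2$ are nondegenerate by the opening remark. We must show that $N$ is the transfer matrix of a single real atom.

Since $\det N=1$, (5) shows that $N$ is real on $\mathbb R$. Hence (19) defines a matrix in $SL_2(\mathbb R)$. The matrix $H_N$ is the sum of two nonnegative matrices, whose kernels are spanned by $(1,n_1(\bar z))^\top$ and $(1,n_2(z))^\top$. These lines are distinct, so $H_N>0$.

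Put $F=\Theta^-N(\Theta^+)^{-1}$ and $d=(1-\lambda/z)(1-\lambda/\bar z)$. Since $F(\infty)=-\mathbb 1$, we have $F+\mathbb 1=L/d$, where $L$ is a real matrix polynomial of degree at most one. Since $\det F=1$, we have $\det(F+\mathbb 1)=\operatorname{tr}(F+\mathbb 1)$, that is,
$$\det L=d\operatorname{tr}L.$$
Comparing degrees shows that $\ell=\operatorname{tr}L$ is constant. For small $\varepsilon>0$, $H_N>0$ implies $F(i\varepsilon)^*jF(i\varepsilon)>j$. So $-1$ is not an eigenvalue of $F(i\varepsilon)$, and $\ell\ne0$.

Thus $(F+\mathbb 1)^{-1}=\ell^{-1}\operatorname{adj}L$ is a real linear polynomial of trace one. Hence
$$2J(F+\mathbb 1)^{-1}=J-\tfrac12(Q_k-\lambda G_k)$$
for some real symmetric $Q_k,G_k$. For this atom, $2B_-^{-1}J-\mathbb 1=F$ and $\det B_-=4d/\ell$. Therefore $\Lambda_{s_k}=\{z,\bar z\}$, the solution $\Theta$ has the jump (19), and $W_{\{s_k\}}=N$. Differentiating at zero and using (11) gives $\Theta^*G_k\Theta=H_N$, so $G_k>0$.

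By construction, every $W_{(0,x)}$ divides $m$. The system is definite because $G_1>0$ or, if there are no atoms, because $m$ is nondegenerate.

**The self-adjoint relation.** Restrict $T_{\max}$ by requiring $(\gamma u)_1=0$ and $u=0$ near infinity. This relation is symmetric, contains $T_{\min}$, and is invariant under complex conjugation. It therefore has a self-adjoint extension $T$, and $T\subset T_{\min}^*=T_{\max}$ by [GW, Theorem 3.4].

Pairing with $v_+J(0,1)^\top$ from Section 4 shows that $(\gamma u)_1=0$ on $\operatorname{dom}T$. So the Weyl–Titchmarsh function of $T$ has the form (3) with some entry $\tilde m$. By Lemma 9, every $W_{(0,x)}$ divides $\tilde m$.

**Identification of the Weyl function.** Suppose $\tilde m\not\equiv m$. For $\psi=U(1,m)^\top$ and $\lambda\in\mathbb C_+\setminus\Lambda$, divisibility and Lagrange's identity give
$$\int_{(0,x)}\psi^*w\psi\le\frac{\operatorname{Im}m}{\operatorname{Im}\lambda}.$$
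The same bound holds with $\tilde m$ in place of $m$. Solving for the columns of $U$, we obtain
$$\Phi_x(\lambda):=\int_{(0,x)}\operatorname{tr}(U^*wU)\le C_0\frac{(1+|m|+|\tilde m|)^3}{\operatorname{Im}\lambda\,|m-\tilde m|^2},$$
with an absolute constant $C_0$.

Choose a disc about zero that is disjoint from $\Lambda$. There $\Phi_x$ is the squared norm of a holomorphic Hilbert-space-valued function, so $\log\Phi_x$ is subharmonic. Since the coefficients are real, $\Phi_x(\bar\lambda)=\Phi_x(\lambda)$. The logarithm of the upper bound is area-integrable on the upper half-disc, because $m+i$, $\tilde m+i$ and $m-\tilde m$ are nonzero functions of bounded type.

The mean value inequality now bounds $\Phi_x(0)$ independently of $x$. But $\Phi_x(0)=\mu((0,x))\ge x$. This contradiction proves $\tilde m=m$.

Finally, an equivalence between two such problems preserves $\mu_c=dx$. So $\xi=\mathrm{id}$, and Theorem 2 shows that the data $(s_k,z_k)$ agree. ∎

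## 7. Sharpness

In the first two items, the interval is $(0,\infty)$, $\Theta(0+)=\mathbb 1$, and the boundary condition is $u_1(0)=0$. The coefficients are diagonal in the basis $(1,\pm i)^\top$, and $m\equiv i$.

**None of the scalar conditions can be dropped.** In each family below, an equivalence would preserve $\mu_c=2\,dx$ and hence have $\xi=\mathrm{id}$. So the members of each family are pairwise inequivalent.

- Let $q=\alpha\delta_1\mathbb 1$ and $w=(dx+(1+\alpha^2/4)\delta_1)\mathbb 1$, with $\alpha\in\mathbb R$. Then $\mu,\tau,\kappa$ do not depend on $\alpha$, but $p_1$ has the zeros $4/(\alpha\pm2i)$.
- Let $q=0$ and $w=(\mathbb 1+\beta j)\,dx$, with $-1<\beta<1$. Only $\kappa=\beta\,dx$ varies.
- Let $q=0$ and $w=(dx+\delta_s)\mathbb 1$, with $s>0$. A dilation matches $p_x$ and $\kappa$, but neither $\mu$ nor $\tau$.

**Admissible transforms do not suffice.** Let $w=\breve w=\mathbb 1\,dx$ and $q=-\breve q=2\delta_1\mathbb 1$. These problems are equivalent by Theorem 2, necessarily with $\xi=\mathrm{id}$. Here $S=\mathbb 1$ on $(0,1)$ and $S=-\mathbb 1$ on $(1,\infty)$. Thus $(S^{-1})^\#(1)=0$, whereas admissibility in [W] requires this matrix to be invertible.

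**These scalar data do not suffice for $3\times3$ systems.** On $\mathbb R$, take $J=i\operatorname{diag}(1,1,-1)$, $q=0$, $\Theta=\mathbb 1$, $x_0=0$ and $w=\operatorname{diag}(1,2,1)\,dx$. Obtain $\breve w$ by exchanging the first two diagonal entries for $x>1$. Both systems have $\mathbb M=\frac i2\mathbb 1$ on $\mathbb C_+$ and no atoms. Their weights are pointwise conjugate by unitary symplectic matrices. Nevertheless, no $\xi$ satisfies $\xi_*w=\breve w$.
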